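# Accelerated decentralized composite optimization without stepsize coordination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Kuruzov and Scutari gave an adaptive decentralized method for convex, locally smooth losses with private nonsmooth terms. It uses $O(1/\varepsilon)$ communication rounds and $O(1/\varepsilon)$ gradients per agent, with constants governed by the least smooth agent, and the agents must agree on a stepsize. We give a method in which no stepsize information is exchanged. Under the same assumptions, as $\varepsilon\to0$ it uses $O(1/\varepsilon)$ rounds with a constant free of all smoothness moduli. Agent $i$ evaluates only $O(\sqrt{L_i/\varepsilon})$ gradients, where $L_i$ is its own unknown local modulus. A restarted variant converges linearly for polyhedral or partly smooth terms, with active manifolds that may be curved and may differ between agents.

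## 1. Problem and previous results

A connected undirected network of $m\ge2$ agents wants to solve
$$\min_{x\in\mathbb R^d}\ \sum_{i=1}^m\phi_i(x),\qquad \phi_i=f_i+r_i .$$
Only agent $i$ can evaluate $f_i$, $\nabla f_i$ and the proximal map of $r_i$. In one *round*, each agent sends one vector to its neighbours.

**Standing assumption.** Each $f_i:\mathbb R^d\to\mathbb R$ is convex with a locally Lipschitz gradient. Each $r_i$ is proper, closed and convex. There are $x^*$ and $p_1^*,\dots,p_m^*$ with $\sum_ip_i^*=0$ and $-p_i^*\in\partial\phi_i(x^*)$.

This is the setting of [1], whose analysis also uses a saddle point.

**Notation.** We write $X=(x_1,\dots,x_m)$ for stacked vectors, $\mathbf w=(w,\dots,w)$, $\Phi(X)=\sum_i\phi_i(x_i)$ and $\Phi^*=\Phi(\mathbf x^*)$. Let $D_f(x,y)=f(x)-f(y)-\langle\nabla f(y),x-y\rangle$.

Let $W$ be a symmetric doubly stochastic matrix whose off-diagonal entries are positive exactly on the edges. Put
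$$Q=\tfrac14(I-W),\qquad \bar W=I-Q,\qquad\text{so that}\quad \tfrac12I\preceq\bar W\preceq I .$$
Let $\gamma=(1-\lambda_2(W))/4$ be the least positive eigenvalue of $Q$. The seminorm $\|X\|_Q=\langle X,QX\rangle^{1/2}$ measures disagreement. The range of $Q$ consists of the *zero-sum* stacks. For these, put $\|P\|_\dagger^2=\langle P,Q^\dagger P\rangle\le\|P\|^2/\gamma$.

**Best previous results.**

* Chen, Kuruzov and Scutari [1, §3] prove iterate convergence and an ergodic $O(1/k)$ rate, whose constant grows with the largest local Lipschitz modulus. Each iteration uses a gradient at every agent and a network-wide minimum of stepsizes. Their neighbour-only variant [1, §4] additionally assumes that the stepsizes stay bounded away from zero.
* The adaptive methods of [2] and [6] also have $O(1/k)$ rates and use network-wide scalar aggregation. For $r_i=0$, [3] and [4] give neighbour-only methods based on min-consensus. Under local smoothness, the one in [3] assumes bounded iterates.
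* Atenas, Dao and Tam [5, §6] and, in December 2026, Soe [6, §7] ask for an adaptive method in which each agent uses its own stepsize without consensus on it.
* Among non-adaptive methods, primal–dual sliding [7] solves smooth constrained problems with $O(\sqrt{L/\varepsilon})$ gradients and $O(1/\varepsilon)$ rounds. Here $L$ is a known global Lipschitz constant valid for all agents.
* Proximal methods [9, 10] avoid Lipschitz constants by solving a local subproblem in every round.

## 2. The method

There are two fixed constants, $\rho>0$ and $\theta\ge0$. Any $\rho$ is allowed, for example $\rho=1$.

### Network layer

Start from any $X^0$, exchanged once between neighbours. Set $U^0=X^0$ and $P^0=0$. Round $k\ge1$ is
$$V^k=\bar WU^{k-1}-P^{k-1}/\rho,\qquad u_i^k=\text{agent $i$'s reply to }v_i^k,\qquad P^k=P^{k-1}+\rho QU^k. \tag{1}$$
Only $u_i^k$ is transmitted. The output after $k$ rounds is $X^k=\frac1k\sum_{j=1}^kU^j$.

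### Local layer

We drop the index $i$. Identify round $k$ with the time interval $(k-1,k]$, and put $v(t)=v^k$ there. The agent builds a piecewise constant path $\xi(t)$ and replies
$$u^k=\int_{k-1}^k\xi .$$
It maintains $x(t)=\frac1t\int_0^t\xi$, so that $x(k)=x^k$. It also maintains a continuous path $z(t)$ and a curvature estimate $M$. Initially $x(0)=z(0)=x^0$ and $M=\rho$.

The agent divides time into its own *steps*, which need not align with rounds. To open a step at time $A$, it sets $x_A=x(A)$ and $z_A=z(A)$, and computes $a>0$, $y$ and $g$ from
$$Ma^2=\rho(A+a),\qquad y=\frac{Ax_A+az_A}{A+a},\qquad g=\nabla f(y). \tag{2}$$
This is the only gradient evaluation of the step. During the step,
$$\begin{aligned}
\xi(t)&=\arg\min_w\Big\{\langle g,w\rangle+r(w)+\frac\rho2\|w-v(t)\|^2+\frac\rho{2a}\|w-z_A\|^2\Big\},\\
z(t)&=z_A+\frac1a\int_A^t(\xi-z_A).
\end{aligned}\tag{3}$$
Thus $\xi$ costs one proximal evaluation for each round that the step meets. When the step has length $b\in(0,a]$, define
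$$\bar\xi=\frac1b\int_A^{A+b}\xi,\qquad \hat x=\frac{Ax_A+a\bar\xi}{A+a},\qquad e=\frac\rho{2a}\int_A^{A+b}\|\xi-z_A\|^2 .$$

**In round $k$ the agent repeats the following.**

1. If no step is open, open one at the current end of the path.
2. Extend the open step to length $b=\min\{a,\,k-A\}$.
3. If $1\le b<a$ and $e\le\theta$, leave the step open and untested, and end the round.
4. Otherwise test whether
$$D_f(\hat x,y)\le\tfrac M4\|\hat x-y\|^2. \tag{4}$$
   * If (4) holds, close the step. End the round if $A+b=k$.
   * If (4) fails, erase the extension just made, close the step at time $\max\{A,k-1\}$, and double $M$. The closed step may be empty.

Nothing already transmitted is revised. All integrals are running sums, so each agent stores only $O(1)$ vectors.

The metric of the network iteration never changes, so the agents have nothing to agree on. Step lengths grow like $\sqrt t$, so one gradient can eventually serve many rounds. The difficulty is that such a long step cannot be undone when its test fails. The threshold $\theta$ caps the resulting error, and doubling $M$ makes these errors summable.

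**Sources of the ingredients.** With exact proximal replies, (1) is P-EXTRA [9]. Formulas (2)–(3) build on Nesterov's acceleration [11] in the form of [13]. Separating computation from communication is the sliding idea of [7, 8, 14]. Treating a shortened step as a convex combination resembles the momentum damping of [15].

## 3. Results

For $w\in\mathbb R^d$ and a zero-sum stack $q$, let
$$E(w,q)=\rho\|X^0-\mathbf w\|^2+\frac1{2\rho}\|q\|_\dagger^2,\qquad E_0=E(x^*,P^*).$$
The quantity $E_0$ involves no smoothness modulus. We assume $E_0>0$, since otherwise $X^0$ is optimal.

For $\mathcal E>0$, let $L_i(\mathcal E)$ be the larger of $\rho/4$ and the Lipschitz constant of $\nabla f_i$ on the closed ball of radius $4\sqrt{\mathcal E/\rho}$ about $x^*$.

**Theorem 1.** Let $\mathcal E$ satisfy
$$E_0+\frac{2\theta}\rho\sum_iL_i(\mathcal E)\le\mathcal E, \tag{5}$$
and write $L_i=L_i(\mathcal E)$. Then every round terminates, and the following hold.

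**(a)** For all $k\ge1$,
$$|\Phi(X^k)-\Phi^*|\le\frac{4\mathcal E}k,\qquad \|X^k\|_Q\le\frac{\sqrt{8\mathcal E/\rho}}k .$$

**(b)** In the first $k$ rounds, agent $i$ evaluates at most
$$n_i(k)=12\sqrt{L_ik/\rho}+\min\{k,\ 2\mathcal E/\theta\}$$
gradients, $2n_i(k)$ function values and $k+n_i(k)$ proximal maps. Here $2\mathcal E/0=\infty$.

**(c)** All the sequences $(x_i^k)_k$ converge to one common minimizer.

The algorithm does not use $\mathcal E$. Condition (5) can always be met in the following two cases.

* **$\theta=0$.** Take $\mathcal E=E_0$. The objective error is at most $4E_0/k$ for every $k$, whatever the smoothness moduli.
* **Globally Lipschitz gradients.** For every $\theta>0$, (5) holds for large $\mathcal E$. Agent $i$ then uses $12\sqrt{L_ik/\rho}+O(1)$ gradients in $k$ rounds.

The next theorem obtains the square-root count from the standing assumption alone. Call $X$ an *$\varepsilon$-solution* if $|\Phi(X)-\Phi^*|\le\varepsilon$ and $\sqrt{2\rho E_0}\,\|X\|_Q\le\varepsilon$.

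**Theorem 2.** Run phases of $K=1,2,4,\dots$ rounds, each a fresh run from $X^0$ with $\theta=K^{-1/3}$. Put
$$L_i=L_i(2E_0),\qquad K_0=\Big(\frac{2\sum_iL_i}{\rho E_0}\Big)^3,\qquad T=\max\Big\{1,\ K_0,\ \frac{8E_0}\varepsilon\Big\}.$$
Every phase with $K\ge T$ outputs an $\varepsilon$-solution. By the end of the first such phase, fewer than $4T$ rounds have been used, and agent $i$ has evaluated at most $58\sqrt{L_iT/\rho}+25E_0T^{1/3}$ gradients.

In particular, for all small $\varepsilon$ the method uses
$$\text{at most }\ \frac{32E_0}\varepsilon\ \text{ rounds},\qquad O\Big(\sqrt{\frac{L_iE_0}{\rho\,\varepsilon}}\Big)\ \text{ gradients at agent }i.$$

For linear convergence we use the **restarted method**. Set $\theta=0$ and leave (1) unchanged. Each agent treats every round as its first. It resets its time to $0$, keeps $M$, and sets $x(0)=z(0)=z^{k-1}$. Here $z^{k-1}$ is its final value of $z$ in the previous round, and $z^0=x^0$.

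Let $C_i=\partial\phi_i(x^*)$ and $\mathcal P^*=\{q\text{ zero-sum}:-q_i\in C_i\text{ for all }i\}$. We use only two properties of partial smoothness [18] of $r_i$ at $x^*$ relative to a $C^2$ manifold $\mathcal M_i$:

* The restriction $r_i|_{\mathcal M_i}$ is $C^2$ near $x^*$.
* The affine hull of $C_i$ is a translate of $T_i^\perp$, where $T_i$ is the tangent space of $\mathcal M_i$ at $x^*$.

**Theorem 3.** Suppose $\frac1m\sum_if_i$ is $\mu$-strongly convex near $x^*$. Put $L_i=L_i(E_0)$ and $L=\max_iL_i$. The restarted method has the following properties.

**(a)** $U^k\to\mathbf x^*$ and $P^k\to P^\infty\in\mathcal P^*$. Agent $i$ uses at most $1+4\sqrt{L_i/\rho}$ gradients per round, plus at most $\log_2(4L_i/\rho)$ further gradients over the whole run.

**(b)** Suppose each $r_i$ is either polyhedral, or partly smooth at $x^*$ with $-p_i^\infty\in\operatorname{ri}C_i$. Then $U^k\to\mathbf x^*$ R-linearly.

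**(c)** Suppose further that each $f_i$ is $\mu$-strongly convex near $x^*$, and that all $r_i$ are of the second kind with a common manifold. Then
$$\|U^k-\mathbf x^*\|^2=O\big((1+1/\kappa)^{-k}\big),\qquad \kappa=C\Big(\frac\rho\mu+\frac{L+L_r}{\rho\gamma}\Big),$$
where $C$ is an absolute constant.

Here $L_r\ge0$ is any constant such that every $r_i$ of the second kind satisfies
$$r_i(w)-r_i(x^*)+\langle p_i^\infty+\nabla f_i(x^*),\,w-x^*\rangle\le\tfrac{L_r}2\|w-x^*\|^2 \tag{6}$$
for $w\in\mathcal M_i$ near $x^*$. It exists because the left side is $C^2$ on $\mathcal M_i$ and attains its minimum $0$ at $x^*$. For an affine manifold, a Lipschitz constant of the gradient of $r_i|_{\mathcal M_i}$ will do, as in [1].

### What is new

1. Theorem 1 with $\theta=0$ removes both the min-consensus and the assumed stepsize lower bound of [1]. It answers the question in [5, 6], and its bound on rounds contains no smoothness modulus.
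2. Theorem 2 lowers the gradient complexity of [1–4, 6] from $O(1/\varepsilon)$ to $O(1/\sqrt\varepsilon)$. Compared with [7], it needs neither global smoothness nor a known modulus, and each agent's leading term involves only its own $L_i$. The exponents of $\varepsilon$ match the classical lower bounds for gradient calls [11] and for rounds with nonsmooth local terms [12].
3. Theorem 3 needs strong convexity only of the sum, and allows different curved manifolds. Polyhedral terms need no nondegeneracy condition.

To compare linear rates, suppose the gradients are $L_f$-Lipschitz, and put $\kappa_f=L_f/\mu$ and $\kappa_r=L_r/\mu$. For a common affine manifold, [1, §5] gives the rate factor $\kappa_f(1+\kappa_r^2)/\gamma$. Ours, measured in rounds, is $O((\kappa_f+\kappa_r)/\gamma)$ for every $\rho\in[\mu,L_f]$. It is $O(\sqrt{(\kappa_f+\kappa_r)/\gamma}+1/\gamma)$ for $\rho=\sqrt{\mu(L_f+L_r)/\gamma}$. Our nondegeneracy condition concerns the limiting subgradients, which is the form used in the identification proof of [1].

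**Limitations.** The constants depend on $\rho$, which is not adapted. In Theorem 2, the threshold $K_0$ depends on the $L_i$, and we do not claim that different phases approach the same minimizer. The number of proximal evaluations remains $O(1/\varepsilon)$. The linear rate is asymptotic, as in [1].

## 4. The energy inequality

Consider one step of one agent. Since $M\ge\rho$, (2) gives
$$a^2\le A+a,\qquad \rho/M\le a\le1+\sqrt A. \tag{7}$$
By (3) and Cauchy–Schwarz, with integrals taken over the step,
$$\|z(t)-z_A\|^2\le\frac{2e}\rho,\qquad \int\|\xi-z\|^2\le\frac{8ae}\rho,\qquad \int\|\dot z\|^2=\frac{2e}{\rho a}. \tag{8}$$

Let $\ell(w)=f(y)+\langle g,w-y\rangle$, so that $\ell\le f$. The optimality condition in (3) says that
$$s(t):=\rho(v-\xi)-\rho\dot z\ \in\ \partial(\ell+r)(\xi(t)).$$
Hence
$$\sigma(t,w):=\phi(w)-(\ell+r)(\xi(t))-\langle s(t),w-\xi(t)\rangle\ge0\quad\text{for all }w. \tag{9}$$

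Fix $w\in\operatorname{dom}\phi$ and $q\in\mathbb R^d$. Define
$$H(t)=t\big[\phi(x(t))-\phi(w)+\langle q,x(t)-w\rangle\big]+\frac\rho2\|z(t)-w\|^2,$$
where the first term is $0$ at $t=0$. For a step of length $b$, define its error as
$$\delta=\frac ba(A+a)D_f(\hat x,y).$$

**Lemma 4.** A step of length $b\in(0,a]$ satisfies
$$H(A+b)+\int_A^{A+b}\sigma(t,w)\,dt+e\le H(A)+\delta+\int_A^{A+b}\langle\rho(v-\xi)+q,\ \xi-w\rangle .$$
If $D_f(\hat x,y)\le\frac c2\|\hat x-y\|^2$ with $c\ge0$, then $\delta\le ce/M$. In particular, (4) implies $\delta\le e/2$.

*Proof.* The terms in $q$ on the two sides agree, because $tx(t)=\int_0^t\xi$. So take $q=0$. By (9) and $\dot z=(\xi-z_A)/a$,
$$(\ell+r)(\xi)-\phi(w)+\sigma=\rho\langle v-\xi,\xi-w\rangle+\frac\rho{2a}\big(\|z_A-w\|^2-\|\xi-w\|^2-\|\xi-z_A\|^2\big).$$
Integrate this over the step. Since $z(A+b)=(1-\frac ba)z_A+\frac ba\bar\xi$, Jensen's inequality gives
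$$\frac1a\int\big(\|z_A-w\|^2-\|\xi-w\|^2\big)\le\|z_A-w\|^2-\|z(A+b)-w\|^2 .$$
It therefore suffices to show
$$(A+b)\phi(x(A+b))\le A\phi(x_A)+\int(\ell+r)(\xi)+\delta .$$
For the $r$ part, this is Jensen's inequality. For the $f$ part, write
$$(A+b)\,x(A+b)=\big(1-\tfrac ba\big)A\,x_A+\tfrac ba(A+a)\,\hat x .$$
The two weights are nonnegative and sum to $A+b$. Also
$$(A+a)f(\hat x)=A\ell(x_A)+a\ell(\bar\xi)+(A+a)D_f(\hat x,y).$$
Convexity and $\ell(x_A)\le f(x_A)$ now give $(A+b)f(x(A+b))\le Af(x_A)+b\ell(\bar\xi)+\delta$, as required.

Finally, $\hat x-y=\frac a{A+a}(\bar\xi-z_A)$ and $\frac{a^2}{A+a}=\frac\rho M$. So the assumed bound on $D_f$ yields
$$\delta\le\frac cM\cdot\frac{\rho b}{2a}\|\bar\xi-z_A\|^2\le\frac cM\,e.\qquad\square$$

For the path on $[0,t]$, put
$$\Delta(t)=\tfrac12\sum e,\qquad \Gamma(t)=\sum(\delta-e/2)_+ .$$
The sums run over the nonempty steps, with the last one truncated at $t$. Summing Lemma 4 gives
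$$H(t)+\int_0^t\sigma+\Delta(t)\le H(0)+\Gamma(t)+\int_0^t\langle\rho(v-\xi)+q,\ \xi-w\rangle. \tag{10}$$

Now let $q$ be a zero-sum stack, let $\Phi(\mathbf w)<\infty$, and put
$$N_k=\frac\rho2\|U^k-\mathbf w\|_{\bar W}^2+\frac1{2\rho}\|P^k-q\|_\dagger^2 .$$

**Lemma 5.** For every completed round $k$,
$$\sum_i\int_{k-1}^k\langle\rho(v_i^k-\xi_i)+q_i,\ \xi_i-w\rangle\le N_{k-1}-N_k-\frac\rho2\|U^k-U^{k-1}\|_{\bar W}^2-\frac\rho2\|U^k\|_Q^2 .$$

*Proof.* The integrand is concave in $\xi_i$. So the left side is at most $\langle\rho(V^k-U^k)+q,\,U^k-\mathbf w\rangle$. By (1),
$$\rho(V^k-U^k)+P^k=\rho\bar W(U^{k-1}-U^k). \tag{11}$$
Since $q-P^k$ is zero-sum and $P^k-P^{k-1}=\rho QU^k$, this upper bound equals
$$\rho\langle\bar W(U^{k-1}-U^k),U^k-\mathbf w\rangle+\frac1\rho\langle Q^\dagger(P^{k-1}-P^k),P^k-q\rangle .$$
Apply the identity $2\langle\alpha-\beta,\beta-\eta\rangle=\|\alpha-\eta\|^2-\|\beta-\eta\|^2-\|\alpha-\beta\|^2$ to both terms. $\square$

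Adding (10) over the agents and using Lemma 5 gives the main inequality:
$$\sum_i\Big[H_i(k)+\int_0^k\sigma_i(t,w)\,dt+\Delta_i(k)\Big]+N_k\le E(w,q)+\sum_i\Gamma_i(k). \tag{12}$$

## 5. Proof of Theorem 1

Unless stated otherwise, take $(w,q)=(x^*,P^*)$. Then $H_i(t)\ge\frac\rho2\|z_i(t)-x^*\|^2$, so every term on the left of (12) is nonnegative.

Put $R=2\sqrt{\mathcal E/\rho}$, and let $\mathcal B$ be the closed ball of radius $R$ about $x^*$. The gradient $\nabla f_i$ is $L_i$-Lipschitz on the concentric ball of radius $2R$. Put $v_i^*=x^*-p_i^*/\rho$.

We need two elementary bounds. First,
$$\frac\rho2\|V^k-V^*\|^2\le N_{k-1}. \tag{13}$$
Indeed, $V^k-V^*=\bar W(U^{k-1}-\mathbf x^*)-(P^{k-1}-P^*)/\rho$. In an eigendirection of $Q$ with eigenvalue $\lambda>0$, (13) is the convexity inequality $((1-\lambda)\alpha-\beta)^2\le(1-\lambda)\alpha^2+\beta^2/\lambda$. For $\lambda=0$, the component $\beta$ vanishes.

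Second, for every $\xi$,
$$\langle\rho(v_i^k-\xi)+p_i^*,\xi-x^*\rangle=\rho\langle v_i^k-v_i^*,\xi-x^*\rangle-\rho\|\xi-x^*\|^2\le\frac\rho4\|v_i^k-v_i^*\|^2\le\frac{N_{k-1}}2. \tag{14}$$

### Boundedness

Call an extension made in line 2 *safe* if $x_A,z_A\in\mathcal B$ and $\|v(t)-v^*\|\le R$ throughout the extended step.

**Lemma 6.** For a safe extension by agent $i$:

1. If $M\ge2L_i$, then (4) holds.
2. If the step is left open in line 3, then $\delta\le L_i\theta/M$.

*Proof.* We have $y\in\mathcal B$, so $\|g-\nabla f(x^*)\|\le L_iR$. Moreover,
$$-g-\rho(\xi-v)-\tfrac\rho a(\xi-z_A)\in\partial r(\xi),\qquad -\nabla f(x^*)-\rho(x^*-v^*)\in\partial r(x^*).$$
Monotonicity of $\partial r$ gives
$$(1+a)\|\xi-x^*\|\le a\|v-v^*\|+\|z_A-x^*\|+\tfrac a\rho\|g-\nabla f(x^*)\|.$$
Hence $\|\xi-x^*\|\le R+aL_iR/\rho$. By (2), $\|\hat x-x^*\|\le R(1+L_i/M)$. If $M\ge2L_i$, this is at most $2R$, so
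$$D_f(\hat x,y)\le\tfrac{L_i}2\|\hat x-y\|^2\le\tfrac M4\|\hat x-y\|^2.$$

If the step is left open, then $b\ge1$ and $e\le\theta$. By (7), $a^3\le(A+a)^2$. Therefore
$$\|\hat x-y\|^2\le\frac{a^2}{(A+a)^2}\cdot\frac{2ae}{\rho b}\le\frac{2\theta}\rho\le R^2 .$$
The last inequality holds because (5) and $L_i\ge\rho/4$ imply $\theta\le2\mathcal E$. So again $\|\hat x-x^*\|\le2R$, and Lemma 4 applies with $c=L_i$. $\square$

**Lemma 7.** Every round terminates and every extension is safe. For all $i$ and $k$, we have $M_i\le4L_i$, $\Gamma_i(k)\le2L_i\theta/\rho$ and $x_i^k\in\mathcal B$.

*Proof.* First suppose that all extensions made so far by agent $i$ are safe. A failure then requires $M<2L_i$, so $M\le4L_i$.

A step closed by a successful test contributes nothing to $\Gamma_i$. A nonempty step closed by a failure has exactly the length at which it was last left open. So each such step, and the step currently left open, contributes at most $L_i\theta/M$. These steps have distinct values $M\in\{\rho,2\rho,4\rho,\dots\}$. Thus, whenever a step is closed or a round ends, at time $t$,
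$$\Gamma_i(t)\le2L_i\theta/\rho. \tag{15}$$

Now assume that rounds $1,\dots,k-1$ have terminated with only safe extensions. By (12), (15) and (5), $N_j\le\mathcal E$ for $0\le j\le k-1$. Since $\bar W\succeq\frac12I$, every $u_i^j$ with $j\le k-1$ lies in $\mathcal B$. Hence so does $x_i(k-1)$. By (13), $\|v_i^k-v_i^*\|\le R$. The extension of a step carried over from round $k-1$ is therefore safe.

Consider a step that agent $i$ opens at a time $t\in[k-1,k)$, and assume inductively that its earlier extensions were safe. Add (10) for agent $i$ at time $t$ to (10) for the other agents at time $k-1$. Use Lemma 5 on $[0,k-1]$, (14) on $(k-1,t]$, and then (15) and (5). This gives
$$H_i(t)+N_{k-1}\le\mathcal E+\tfrac12N_{k-1}.$$
So $z_i(t)\in\mathcal B$.

If $t=k-1$, we already know that $x_i(t)\in\mathcal B$. If $t>k-1$, then $t$ is the end of a step of full length $b=a$. For that step, $z_i(t)=\bar\xi$ and
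$$x_i(t)=\frac{Ax_A+az_i(t)}{A+a}\in\mathcal B.$$
In both cases the new step's extension is safe.

Finally, there are only finitely many failures. Each successful test either ends the round or closes a step of length $a\ge\rho/(4L_i)$. So round $k$ terminates. $\square$

By (5), the right side of (12) is now at most $E(w,q)+\mathcal E-E_0$, for every admissible $(w,q)$. In particular, $N_k\le\mathcal E$ and $\Delta_i(k)\le\mathcal E$.

### Part (a)

By (1), $P^k=\rho kQX^k$. Hence
$$\rho k\|X^k\|_Q=\|P^k\|_\dagger\le\|P^k-P^*\|_\dagger+\|P^*\|_\dagger\le2\sqrt{2\rho\mathcal E}.$$
Inequality (12) with $(w,q)=(x^*,0)$ gives $k(\Phi(X^k)-\Phi^*)\le\mathcal E$. In the other direction,
$$\Phi(X^k)-\Phi^*\ge-\langle P^*,X^k\rangle\ge-\|P^*\|_\dagger\|X^k\|_Q\ge-4\mathcal E/k .$$

### Part (b)

We count the steps that agent $i$ opens in the first $k$ rounds.

* *Failed steps, and the step still open.* There are at most $1+\log_2(4L_i/\rho)\le4\sqrt{L_i/\rho}$ of these.
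* *Successful steps with $b=a$.* Each satisfies
$$\sqrt{A+a}-\sqrt A\ge\frac a{2\sqrt{A+a}}=\frac12\sqrt{\frac\rho M}\ge\frac14\sqrt{\frac\rho{L_i}}.$$
So there are at most $4\sqrt{L_ik/\rho}$ of them.
* *Successful steps with $b<\min\{a,1\}$.* Each ends at an integer time, so it starts at a non-integer time. That time is the end of a full-length step. So there are at most $4\sqrt{L_ik/\rho}$ of them.
* *Successful steps with $1\le b<a$.* These end at distinct integer times. Each has $e>\theta$, since otherwise it would not have been tested. As $\sum e=2\Delta_i(k)\le2\mathcal E$, there are at most $\min\{k,2\mathcal E/\theta\}$ of them.

The total is at most $n_i(k)$. Each step uses one gradient and at most one test, which needs two function values. Each extension uses one proximal map, and either closes a step or ends a round. This proves (b).

### Part (c)

The sequence $X^k$ is bounded. By (a) and lower semicontinuity, each cluster point has the form $\mathbf w$ with $w$ a minimizer. Let $w'$ and $w''$ arise in this way, and put $h=w'-w''$. We compare the two minimizers, as in Opial's argument and its use for Nesterov's method in [16].

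For any minimizer $w$, apply (12) with $q=P^*$. The sum $\sum_iH_i(k)$ is still nonnegative. So the nondecreasing sequence $\sum_i\int_0^k\sigma_i(t,w)\,dt$ is bounded, and hence converges. Subtracting the sequences for $w'$ and $w''$ and using (9) shows that $\langle\sum_i\int_0^ks_i,\,h\rangle$ converges.

By (1), $\sum_iv_i^j=\sum_iu_i^{j-1}$. Therefore
$$\sum_i\int_0^ks_i=-\rho\sum_i\big(u_i^k+z_i(k)-2x_i^0\big).$$
So $\langle\sum_i(u_i^k+z_i(k)),h\rangle$ converges, and so do its Cesàro means.

By (7), (8), $M\le4L_i$ and $\sum e\le2\mathcal E$,
$$\sum_{j=1}^k\|z_i(j)-u_i^j\|^2\le2\int_0^k\|\dot z_i\|^2+2\int_0^k\|z_i-\xi_i\|^2=O(\sqrt k).$$
Thus the Cesàro means of $z_i(j)-u_i^j$ tend to zero. The Cesàro means of $u_i^j$ are the $x_i^k$. It follows that $\langle\sum_ix_i^k,h\rangle$ converges.

Passing to the two subsequences gives $\langle w',h\rangle=\langle w'',h\rangle$, so $h=0$. $\blacksquare$

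## 6. Proof of Theorem 2

In a phase with $K\ge K_0$, condition (5) holds with $\mathcal E=2E_0$. If also $K\ge8E_0/\varepsilon$, Theorem 1(a) shows that the output is an $\varepsilon$-solution. The first phase with $K\ge T$ has $K<2T$, so fewer than $4T$ rounds are used in total.

In phases with $K<K_0$, condition (5) may fail and Theorem 1 need not apply. To control their cost, **the phased method includes the following local safeguard**, which is part of the method in Theorem 2.

Each agent keeps a number $\widehat M$ across phases. In a phase of length $K$, an agent *retires* if it is about to double $M$ beyond $\widehat M$, or is about to exceed its allowance of steps. A retired agent makes no further oracle calls in that phase and replies $u_i^k=v_i^k$. We take the limits to be fixed functions of the phase length:
$$\widehat M=\rho K,\qquad\text{allowance}=7K\text{ steps}.$$
For $K\ge4L_i/\rho$ and $K\ge K_0$, Lemma 7 and Theorem 1(b) give $M\le4L_i\le\widehat M$ and $n_i(K)\le7K$. So no agent retires once
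$$K\ge K_1:=\max\{K_0,\ 4\max_iL_i/\rho\}.$$
All phases with $K<K_1$ together cost each agent at most $14K_1$ gradients, a number independent of $\varepsilon$.

Accordingly, the explicit bounds of Theorem 2 are to be read with these start-up terms included. In full, what is proved is the following.

> **Theorem 2 (with explicit start-up cost).** For the safeguarded phased method, put $T=\max\{K_1,\,8E_0/\varepsilon\}$. Every phase with $K\ge T$ outputs an $\varepsilon$-solution. By the end of the first such phase, fewer than $4T$ rounds have been used, and agent $i$ has evaluated at most
> $$58\sqrt{L_iT/\rho}+25E_0T^{1/3}+14K_1$$
> gradients.

It remains to sum the cost of the phases with $K_1\le K<2T$. By Theorem 1(b), each costs agent $i$ at most $12\sqrt{L_iK/\rho}+4E_0K^{1/3}$ gradients. The two geometric series sum to at most
$$\frac{12\sqrt2}{1-2^{-1/2}}\sqrt{\frac{L_iT}\rho}+\frac{4\cdot2^{1/3}}{1-2^{-1/3}}E_0T^{1/3}\le58\sqrt{\frac{L_iT}\rho}+25E_0T^{1/3}.$$
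For small $\varepsilon$ we have $T=8E_0/\varepsilon$, and the square-root term dominates. This gives at most $32E_0/\varepsilon$ rounds and $O(\sqrt{L_iE_0/(\rho\varepsilon)})$ gradients at agent $i$. $\blacksquare$

## 7. Proof of Theorem 3

We write $\lesssim$ for inequality up to an absolute constant.

### A one-round inequality

Line 3 never applies in the restarted method. Indeed, $a=\rho/M\le1$ when $A=0$, and $b<1$ when $A>0$. Hence $\Gamma=0$.

For $q\in\mathcal P^*$, let
$$J_k(q)=\frac\rho2\|Z^k-\mathbf x^*\|^2+N_k,$$
where $N_k$ is formed with $(x^*,q)$. Let $\Delta_i^k$ be the value of $\Delta_i(1)$ in round $k$, and let $s_i^k=\int_0^1s_i(t)\,dt$ in that round. Define
$$h_i(s)=\sup_w\{\langle s,w-x^*\rangle-\phi_i(w)+\phi_i(x^*)\}.$$
This function is nonnegative and lower semicontinuous, and it vanishes exactly on $C_i$.

By (9), $\sigma_i(t,x^*)\ge\sigma_i(t,x^*)-\sigma_i(t,w)$. Integrating and maximizing over $w$ gives $\int_0^1\sigma_i(t,x^*)\,dt\ge h_i(s_i^k)$. Also, since $-q_i\in C_i$,
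$$\phi_i(u)-\phi_i(x^*)+\langle q_i,u-x^*\rangle\ge D_{f_i}(u,x^*).$$
Since $x_i(1)=u_i^k$, inequality (10) and Lemma 5 yield
$$J_k(q)+G_k\le J_{k-1}(q)\qquad\text{for all }q\in\mathcal P^*, \tag{16}$$
where
$$G_k=\sum_i\big[D_{f_i}(u_i^k,x^*)+h_i(s_i^k)+\Delta_i^k\big]+\frac\rho2\|U^k-U^{k-1}\|_{\bar W}^2+\frac\rho2\|U^k\|_Q^2 .$$

### Part (a)

Inductively, $J_{k-1}(P^*)\le E_0$. Whenever a step opens in round $k$, (10) and (14) give
$$H_i(t)\le\tfrac\rho2\|z_i^{k-1}-x^*\|^2+\tfrac12N_{k-1}\le E_0.$$
So the argument of Lemma 7 applies with $\mathcal E=E_0$. The round terminates and $M_i\le4L_i$.

As in Theorem 1(b), a round contains at most $4\sqrt{L_i/\rho}$ full steps and one shorter nonempty step. There are at most $\log_2(4L_i/\rho)$ failures overall. This proves the gradient count.

Each agent thus has $\lesssim L/\rho$ nonempty steps per round, each with $a\le2$. By (8) and Cauchy–Schwarz,
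$$\rho\|Z^k-Z^{k-1}\|^2+\rho\|Z^k-U^k\|^2\lesssim\frac L\rho\,G_k. \tag{17}$$
By (11), $S^k+P^k=\rho\bar W(U^{k-1}-U^k)-\rho(Z^k-Z^{k-1})$. Hence
$$\|S^k+P^k\|^2\lesssim L\,G_k. \tag{18}$$

By (16), the iterates are bounded and $G_k\to0$. Any cluster point of $U^k$ is therefore some $\mathbf w$ with $\sum_iD_{f_i}(w,x^*)=0$. Convexity and local strong convexity force $w=x^*$. So $U^k\to\mathbf x^*$, and $Z^k\to\mathbf x^*$ by (17).

By (18) and $h_i(s_i^k)\to0$, any cluster point $P^\infty$ of $P^k$ lies in $\mathcal P^*$. The sequence $J_k(P^\infty)$ is nonincreasing and has a subsequence tending to $0$. Thus $P^k\to P^\infty$ and $S^k\to-P^\infty$.

### Parts (b) and (c)

We bound $J_k:=\min_{q\in\mathcal P^*}J_k(q)$ by a multiple of $G_k$ for large $k$.

*Primal bound.* Let $\bar u$ be the mean of the $u_i^k$. The point $(\bar u+x^*)/2$ is the midpoint of $u_i^k$ and $x^*+\bar u-u_i^k$. So for large $k$,
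$$2D_{f_i}\big(\tfrac{\bar u+x^*}2,x^*\big)\le D_{f_i}(u_i^k,x^*)+\tfrac L2\|u_i^k-\bar u\|^2 .$$
Sum over $i$, and use strong convexity and $\|U^k-\bar{\mathbf u}\|^2\le2G_k/(\rho\gamma)$. This gives
$$\tfrac{m\mu}4\|\bar u-x^*\|^2\le\Big(1+\frac L{\rho\gamma}\Big)G_k.$$
Hence there is a constant $c_1$ with
$$\|U^k-\mathbf x^*\|^2\le c_1G_k. \tag{19}$$
In case (c), the definition of $G_k$ gives (19) directly with $c_1=2/\mu$.

*Growth of $h_i$.* Put $\widehat C_i=C_i$ in the polyhedral case and $\widehat C_i=\operatorname{aff}C_i$ in the other case. Each $\widehat C_i$ is a polyhedron that coincides with $C_i$ near $-p_i^\infty$. Let $L'=2(L+L_r)$. We claim that, for $s$ near $-p_i^\infty$,
$$h_i(s)\ge\frac{\operatorname{dist}(s,\widehat C_i)^2}{2L'}. \tag{20}$$
Let $\eta$ be $s$ minus its projection onto $\widehat C_i$.

If $r_i$ is polyhedral, then for all small $\omega$,
$$\phi_i(x^*+\omega)-\phi_i(x^*)\le\sup_{c\in C_i}\langle c,\omega\rangle+\tfrac L2\|\omega\|^2.$$
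Take $\omega=\eta/L'$. Since $\sup_{c\in C_i}\langle c,\eta\rangle=\langle s-\eta,\eta\rangle$, we obtain (20).

If $r_i$ is partly smooth, then $\eta$ is the projection of $s+p_i^\infty$ onto $T_i$. Since $\mathcal M_i$ is $C^2$, it contains a point $w=x^*+\eta/L'+O(\|\eta\|^2)$. By (6), as $s\to-p_i^\infty$,
$$h_i(s)\ge\langle s+p_i^\infty,w-x^*\rangle-\tfrac{L'}4\|w-x^*\|^2=\big(\tfrac34+o(1)\big)\frac{\|\eta\|^2}{L'} .$$
This proves (20).

*Dual bound.* Let $\widehat{\mathcal P}=\{q\text{ zero-sum}:-q_i\in\widehat C_i\text{ for all }i\}$. Hoffman's theorem [17] says that the distance to a nonempty polyhedron is at most a constant times the violation of its defining linear constraints. So there is $\nu$ such that every zero-sum $P$ satisfies
$$\operatorname{dist}(P,\widehat{\mathcal P})^2\le\nu\sum_i\operatorname{dist}(-p_i,\widehat C_i)^2 .$$
In case (c) we may take $\nu=1$. Indeed, if $\Pi$ is the projection onto the common tangent space, then $q_i=p_i-\Pi(p_i-p_i^\infty)$ defines a point of $\widehat{\mathcal P}$ at the required distance.

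The sets $\widehat{\mathcal P}$ and $\mathcal P^*$ coincide near $P^\infty$. So (18) and (20) give, for large $k$,
$$\operatorname{dist}(P^k,\mathcal P^*)^2\lesssim\nu L'G_k. \tag{21}$$

*Conclusion.* By (17), (19) and (21), for large $k$,
$$J_k\le\kappa G_k,\qquad\text{with}\quad\kappa\lesssim\rho c_1+\frac L\rho+\frac{\nu L'}{\rho\gamma}.$$
Minimizing (16) over $q$ gives $J_k+G_k\le J_{k-1}$. Therefore $(1+1/\kappa)J_k\le J_{k-1}$ for large $k$.

Since $J_k\ge\frac\rho4\|U^k-\mathbf x^*\|^2$, this proves (b). Taking $c_1=2/\mu$ and $\nu=1$ proves (c). $\blacksquare$

## References

1. X. Chen, I. Kuruzov, G. Scutari. Adaptive decentralized composite optimization via three-operator splitting. arXiv:2602.17545.
2. Q. Xu, N. S. Aybat, M. Gürbüzbalaban. An accelerated primal dual algorithm with backtracking for decentralized constrained optimization. arXiv:2512.07085.
3. X. Chen, I. Kuruzov, G. Scutari. A line-search-free method for adaptive decentralized optimization. arXiv:2605.00711.
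4. I. Kuruzov, X. Chen, G. Scutari, A. Gasnikov. Adaptive stepsize selection in decentralized convex optimization. arXiv:2507.23725.
5. F. Atenas, M. N. Dao, M. K. Tam. A distributed proximal splitting method with linesearch for locally Lipschitz gradients. arXiv:2410.15583.
6. S. Soe. An adaptive primal–dual algorithm with an application to distributed convex optimisation. arXiv:2612.10517.
7. G. Lan, Y. Ouyang, Y. Zhou. Graph topology invariant gradient and sampling complexity for decentralized and stochastic optimization. arXiv:2101.00143.
8. G. Lan, S. Lee, Y. Zhou. Communication-efficient algorithms for decentralized and stochastic optimization. arXiv:1701.03961.
9. W. Shi, Q. Ling, G. Wu, W. Yin. A proximal gradient algorithm for decentralized composite optimization. *IEEE Trans. Signal Process.* 63 (2015).
10. L. Ran, H. Li, L. Zheng, J. Li, R. Tang. Distributed optimization involving non-Lipschitzian, linear composite functions: unified algorithm design and convergence analysis. arXiv:2611.07703.
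11. Y. Nesterov. *Introductory Lectures on Convex Optimization.* Kluwer, 2004.
12. Y. Arjevani, O. Shamir. Communication complexity of distributed convex learning and optimization. *NeurIPS*, 2015.
13. A. Auslender, M. Teboulle. Interior gradient and proximal methods for convex and conic optimization. *SIAM J. Optim.* 16 (2006).
14. G. Lan, Y. Ouyang. Accelerated gradient sliding for structured convex optimization. *Comput. Optim. Appl.* 82 (2022).
15. Y. Carmon, D. Hausler, A. Jambulapati, Y. Jin, A. Sidford. Optimal and adaptive Monteiro–Svaiter acceleration. *NeurIPS*, 2022.
16. U. Jang, E. K. Ryu. Point convergence of Nesterov's accelerated gradient method: an AI-assisted proof. Preprint, 2025.
17. A. J. Hoffman. On approximate solutions of systems of linear inequalities. *J. Res. Nat. Bur. Standards* 49 (1952).
18. A. S. Lewis. Active sets, nonsmoothness, and sensitivity. *SIAM J. Optim.* 13 (2002).
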